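\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\nb}{ne}
\DeclareMathOperator{\rank}{rank}

\title[The parental closure criterion for homoscedastic SEMs]{A Short Proof and a Correction of the Parental Closure Criterion for Homoscedastic Linear Structural Equation Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

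\begin{document}

\begin{abstract}
We study linear structural equation models with equal error variances on simple, possibly cyclic, directed graphs. The main theorem of Drton, Hollering and Wu uses parentally closed sets to certify that two non-complete graphs have different Jacobian matroids. Its statement defines closure through the neighbors of a node in one graph, while its proof uses the neighbors in the other. We give a short proof of the second version, under a weaker hypothesis, and we show by an example on seven nodes that the first version is false. Our proof rests on one subspace attached to each node. The same subspaces give the intended statistical conclusion with no graphical hypothesis: all non-complete simple directed graphs are generically identifiable, as those authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}
A structural equation model (SEM) describes how random variables depend on each other along the edges of a directed graph. Before the graph can be learned from observational data, one has to know that the distribution determines it. For linear Gaussian models on acyclic graphs this holds when the errors are \emph{homoscedastic}, that is, of equal variance \cite{CDW,PB}. Graphs with feedback loops are harder to compare; see \cite{ADDOW,GYKZ} for the case of unrestricted variances.

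Drton, Hollering and Wu \cite{DHW} studied homoscedastic models with cycles by the matroid method of Hollering and Sullivant \cite{HS}, which builds on \cite{Rosen}. Their main result is the following criterion \cite[Theorem 4.11]{DHW}. (We refer throughout to the arXiv version of August 2023, and make no claim about other versions.) Let $G_1,G_2$ be non-complete simple directed graphs on the same nodes, and write $\pa_k$, $\ch_k$, $\nb_k$ for parents, children and neighbors in $G_k$. The criterion asserts that the two Jacobian matroids differ if, for some node $i$ and some $L\subseteq\nb_1(i)$,
\begin{equation}\label{eq:crit}
\pa_1(L)\cap N\subseteq L
\qquad\text{and}\qquad
|\ch_1(i)\cap L|>|\ch_2(i)\cap L|.
\end{equation}
The statement in \cite{DHW} takes $N=\nb_1(i)$, but the proof there needs $N=\nb_2(i)$. The difference matters: \emph{with $N=\nb_1(i)$ the assertion is false}, so the theorem cannot be proved exactly as printed. We prove the following.
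\begin{itemize}
\item The criterion holds for every $L$ and every $N\supseteq\ch_2(i)$ (Theorem \ref{thm:main}). This covers $N=\nb_2(i)$, and it covers the printed statement whenever $\ch_2(i)\subseteq\nb_1(i)$. The results of \cite{DHW} on out-degrees, transitive triangles and acyclic graphs also follow from our argument (Corollary \ref{cor:special}).
\item The identifiability that the criterion was designed to certify holds for \emph{all} non-complete simple graphs (Theorem \ref{thm:ident}), and so in particular under the printed hypothesis. This proves \cite[Conjecture 5.2]{DHW}, under that paper's standing assumption that graphs are simple.
\item Two graphs on seven nodes satisfy the printed hypothesis and have the same Jacobian matroid (Theorem \ref{thm:counter}).
\end{itemize}

The proofs in \cite{DHW} construct a square submatrix of the Jacobian for each criterion and estimate its rank by a case analysis of block matrices. We ask instead which tangent vectors vanish outside the $i$th row and column of the precision matrix. The answer, Lemma \ref{lem:star}, is a kernel form of the rank bounds in \cite[Lemmas 4.1 and 4.2]{DHW}. We borrow from there the idea of keeping only the weights of the edges into $i$, and the proof reduces to one linear equation. The criterion is then a dimension count, with no further work on the Jacobian. No result of \cite{DHW} is assumed.

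Section \ref{sec:pre} fixes notation and Section \ref{sec:jac} describes the tangent vectors at a node. Section \ref{sec:cond} proves the criterion and the identifiability theorem. Section \ref{sec:counter} contains the counterexample, on which the earlier proofs do not depend.

\section{Preliminaries}\label{sec:pre}
This section recalls the models, the notion of identifiability and the matroids considered in \cite{DHW}.

\subsection{Linear structural equation models}
Every graph $G=(V,D)$ is directed and \emph{simple}: it has no self-loops, and at most one of $a\to b$ and $b\to a$ is an edge. It is \emph{non-complete} if some two distinct nodes are not adjacent. We write $\nb(i)=\pa(i)\cup\ch(i)$ and $\pa(L)=\bigcup_{j\in L}\pa(j)$. Let $\RR^D$ be the space of $V\times V$ matrices supported on $D$. For $W\subseteq V$, let $\RR^W$ be the span of the unit vectors $e_w\in\RR^V$ with $w\in W$.

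Take $\Lambda=(\lambda_{ab})\in\RR^D$ such that $A=I-\Lambda$ is invertible, and take $s>0$. If $X=\Lambda^TX+\varepsilon$ with $\varepsilon$ Gaussian of covariance $s^{-1}I$, then $X$ has precision matrix
\[
K=\psi_G(\Lambda,s)=sAA^T.
\]
The \emph{model} $M_G$ is the set of these matrices. Note that the column $Ae_j$ is supported on $\{j\}\cup\pa(j)$. A property holds for \emph{generic} parameters if it holds outside a proper algebraic subset of the parameter space.

\subsection{Generic identifiability}
A family of graphs on $V$ is \emph{generically identifiable} if any two distinct members satisfy
\[
\dim(M_{G_1}\cap M_{G_2})<\max(\dim M_{G_1},\dim M_{G_2}).
\]
In Theorem \ref{thm:ident} we use these standard facts \cite{BCR}. A semialgebraic set has the same dimension as its Zariski closure, and polynomial maps do not raise dimension. A proper subvariety of an irreducible variety, such as its singular locus, has smaller dimension. The Zariski closure $\overline{M_G}$ is irreducible, and its dimension is the generic rank of the derivative of $\psi_G$.

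\subsection{Jacobian matroids}
The Jacobian $J$ of $\psi_G$ has a row for each parameter and a column for each entry $K_{ab}=K_{ba}$. The \emph{Jacobian matroid} $\cm(G)$ records which sets of columns are linearly independent over the field $\RR(\Lambda,s)$. Equivalently, it records the generic rank of the submatrix $J_S$ for every set $S$ of columns.

Let $T$ be the row space of $J$ at a parameter point, viewed as a space of symmetric matrices. By rank--nullity,
\begin{equation}\label{eq:null}
\dim\{Y\in T: Y_{ab}=0\text{ for all }K_{ab}\in S\}=\rank J-\rank J_S.
\end{equation}
So the generic value of the left side is determined by $\cm(G)$.

\section{Jacobian Structure at a Single Node}\label{sec:jac}
In this section we show that $T$ determines, for each node $i$, the subspace
\[
U_i=A\,\RR^{\ch(i)}=\operatorname{span}\{Ae_j: j\in\ch(i)\}.
\]
We begin with a matrix form of \cite[Lemma 3.3 and Theorem 3.4]{DHW}.

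\begin{lemma}\label{lem:tangent}
We have $T=\{BA^T+AB^T: B\in\RR^D+\RR I\}$. Generically, $\dim T=|D|+1$.
\end{lemma}
\begin{proof}
The derivative of $\psi_G$ in the direction $(\dot\Lambda,\dot s)$ is $BA^T+AB^T$ with $B=\frac{\dot s}{2}A-s\dot\Lambda$, and these $B$ fill $\RR^D+\RR I$. At $\Lambda=0$ the map is $B\mapsto B+B^T$, which is injective because $G$ is simple.
\end{proof}

\begin{lemma}\label{lem:star}
Let $G$ be non-complete and $i\in V$. For generic parameters, the matrices in $T$ that vanish outside row and column $i$ are exactly the matrices $e_iu^T+ue_i^T$ with $u\in U_i$.
\end{lemma}
\begin{proof}
Write $Y=BA^T+AB^T$. The choices $B=e_ic^T$ with $c\in\RR^{\ch(i)}$ give the stated matrices, with $u=Ac$. After subtracting one of them we may assume that $B_{ij}=0$ for all $j\neq i$. It remains to show that the linear map $B\mapsto(Y_{ab})_{a,b\neq i}$ is generically injective on such $B$, and it is enough to check this for one $\Lambda$.

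Take $A_{ai}=1$ for $a\in\pa(i)$, and let all other edge weights be zero. If $B$ is in the kernel, then
\begin{equation}\label{eq:key}
B_{ab}+B_{ba}+B_{ai}A_{bi}+B_{bi}A_{ai}=0\qquad\text{for all }a,b\neq i.
\end{equation}
Let $t$ be the common diagonal entry of $B$. Since $B_{ai}A_{ai}=B_{ai}$, the case $a=b$ gives $B_{ai}=-t$ for all $a\neq i$. If some $a\neq i$ is not a parent of $i$, this forces $t=0$. Otherwise two parents $a,b$ of $i$ are non-adjacent, and \eqref{eq:key} reads $-2t=0$. So in both cases $t=0$ and all $B_{ai}$ vanish. Now \eqref{eq:key} says that $B_{ab}+B_{ba}=0$, and $B=0$ because $G$ is simple.
\end{proof}

\begin{corollary}\label{cor:inv}
Let $G$ be non-complete, $i\in V$ and $W\subseteq V$. The generic value $d_i(W)$ of $\dim(U_i\cap\RR^W)$ is determined by $\cm(G)$.
\end{corollary}
\begin{proof}
Let $S$ consist of all columns except the $K_{iw}$ with $w\in W$. By Lemma \ref{lem:star}, the left side of \eqref{eq:null} is $\dim(U_i\cap\RR^W)$.
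\end{proof}

\section{Graphical Conditions for Distinguishing Matroids and Models}\label{sec:cond}
In this section we prove the criterion and its special cases, and then the identifiability theorem. All graphs have node set $V$, and the two graphs of a pair may be numbered in either order.

\begin{definition}
Let $L,N\subseteq V$. We call $L$ \emph{parentally closed within $N$} if $\pa(L)\cap N\subseteq L$.
\end{definition}

The sets of \cite[Definition 4.10]{DHW} are those with $L\subseteq N=\nb(i)$.

\begin{theorem}\label{thm:main}
Let $G_1,G_2$ be non-complete simple directed graphs, let $i\in V$, and let $N\supseteq\ch_2(i)$. Suppose that $L$ is parentally closed within $N$ in $G_1$ and that $|\ch_1(i)\cap L|>|\ch_2(i)\cap L|$. Then $\cm(G_1)\neq\cm(G_2)$.
\end{theorem}
\begin{proof}
Put $W=L\cup\pa_1(L)$. In $G_1$, the columns $Ae_j$ with $j\in\ch_1(i)\cap L$ are independent and lie in $U_i\cap\RR^W$. Hence
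\[
d_i^{(1)}(W)\geq|\ch_1(i)\cap L|.
\]
In $G_2$, the principal submatrix of $A$ on $\ch_2(i)$ is generically invertible, as it is the identity at $\Lambda=0$. So a vector of $U_i$ is determined by its coordinates in $\ch_2(i)$, and
\[
d_i^{(2)}(W)\leq|\ch_2(i)\cap W|=|\ch_2(i)\cap L|,
\]
where the equality holds by parental closure. Corollary \ref{cor:inv} finishes the proof.
\end{proof}

\begin{example}
Let $G_1$ consist of the cycle $1\to2\to3\to1$ and the edges $1\to4$ and $2\to4$. Obtain $G_2$ by reversing the cycle. The theorem applies with $i=1$, $L=\{2\}$ and $N=\{2,3,4\}$, so that $W=\{1,2\}$. In $G_1$ the space $U_1$ contains $e_2-\lambda_{12}e_1\in\RR^W$. In $G_2$ it is spanned by $e_3-\lambda_{13}e_1$ and $e_4-\lambda_{14}e_1-\lambda_{24}e_2$, and it meets $\RR^W$ only in zero.
\end{example}

Next we recover Theorems 4.5 and 4.8 of \cite{DHW}, and its Corollary 4.14 for non-complete graphs. A graph is \emph{transitive triangle-free} if adjacent nodes never have a common child.

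\begin{corollary}\label{cor:special}
Let $G_1\neq G_2$ be simple directed graphs, not both complete. Then $\cm(G_1)\neq\cm(G_2)$ in each of the following cases:
\begin{enumerate}[(i)]
\item some node has different out-degrees in the two graphs;
\item both graphs are transitive triangle-free;
\item $G_1$ is acyclic.
\end{enumerate}
\end{corollary}
\begin{proof}
If exactly one graph is complete, the matroids have different ranks by Lemma \ref{lem:tangent}. So assume that neither is complete.

(i) Apply Theorem \ref{thm:main} with $L=N=V$.

(ii) For $a\neq b$ write $a\leadsto b$ if $d_a(V\setminus\{b\})<d_a(V)$. The matroid determines this relation. It holds exactly when some vector of $U_a$ has a nonzero $b$th coordinate, that is, when $a\to b$ or $a,b$ have a common child. In a transitive triangle-free graph, $a\to b$ is therefore an edge if and only if $a\leadsto b$ holds and $b\leadsto a$ fails.

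(iii) Number the nodes so that the edges of $G_1$ point to larger nodes. Let $i$ be the largest node with $\ch_1(i)\neq\ch_2(i)$. Let $m$ be the smallest node lying in exactly one of these two sets, and put $L=\{1,\dots,m\}$. If $m\in\ch_1(i)$, then Theorem \ref{thm:main} applies because $\pa_1(L)\subseteq L$. Suppose that $m\in\ch_2(i)$. Each $b\in\ch_1(i)$ exceeds $i$, so it has the same children in both graphs, and these exceed $b$. Thus $\pa_2(L)\cap\ch_1(i)\subseteq L$, and Theorem \ref{thm:main} applies with the graphs exchanged.
\end{proof}

So far we have used only the dimensions $d_i(W)$. To compare two models we may use the subspaces $U_i$ themselves, and then no graphical condition is needed. As in \cite{GYKZ}, we relate two factorizations of $K$ by an orthogonal matrix.

\begin{theorem}\label{thm:ident}
The family of all non-complete simple directed graphs on $V$ is generically identifiable.
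\end{theorem}
\begin{proof}
Suppose that $M_{G_1}$, $M_{G_2}$ and their intersection all have the same dimension $d$. We must show that $G_1=G_2$. By irreducibility, the three sets have the same Zariski closure $Z$. Both parameter spaces have dimension $d$ by Lemma \ref{lem:tangent}, so the non-generic parameters have images of smaller dimension. Hence there is a nonsingular point
\[
K=s_1A_1A_1^T=s_2A_2A_2^T
\]
of $Z$ whose parameters are generic for both graphs. For either graph, $T$ is a $d$-dimensional subspace of the tangent space of $Z$ at $K$, and so is equal to it. Lemma \ref{lem:star} now gives $A_1\RR^{\ch_1(i)}=A_2\RR^{\ch_2(i)}$ for every $i$.

The matrix $Q=\sqrt{s_2/s_1}\,A_1^{-1}A_2$ is orthogonal. For every $i$ it maps $\RR^{\ch_2(i)}$ onto $\RR^{\ch_1(i)}$, and hence also $\RR^{V\setminus\ch_2(i)}$ onto $\RR^{V\setminus\ch_1(i)}$. Therefore
\[
Q_{mj}\neq0\quad\Longrightarrow\quad\pa_1(m)=\pa_2(j).
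\]
Fix $j$. Since $(A_1Q)_{jj}=\sqrt{s_2/s_1}\neq0$, there is an $m$ with $(A_1)_{jm}Q_{mj}\neq0$. If $m\neq j$, then $j\in\pa_1(m)=\pa_2(j)$, which is impossible. So $m=j$ and $\pa_1(j)=\pa_2(j)$.
\end{proof}

\section{Two Non-complete Graphs with the Same Matroid}\label{sec:counter}
In this section we show that $N\supseteq\ch_2(i)$ cannot be replaced by $N=\nb_1(i)$ in Theorem \ref{thm:main}. Let $G_1$ be the graph on $\{1,\dots,7\}$ with the parent sets below, and put $F_v=\{v\}\cup\pa_1(v)$. The last line lists the pairs of distinct nodes that lie in $F_v$ and also in some $F_w$ with $w\neq v$.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
$v$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
\midrule
$\pa_1(v)$ & 3 & 1, 5 & 2, 4 & 1, 2 & 1, 6, 7 & 1, 2, 3 & 2, 3\\
shared pairs & 13 & 12, 15 & 23, 24 & 12, 24 & 15, 16 & 12, 13, 16, 23 & 23\\
\bottomrule
\end{tabular}
\end{center}
Obtain $G_2$ by exchanging the labels $6$ and $7$. This just replaces the edge $1\to6$ with $1\to7$. Both graphs are simple and non-complete. For $i=1$ and $L=N=\nb_1(1)=\{2,3,4,5,6\}$, closure is automatic and
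\[
|\ch_1(1)\cap L|=|\{2,4,5,6\}|>|\{2,4,5\}|=|\ch_2(1)\cap L|.
\]
So \eqref{eq:crit} holds in the form printed in \cite[Theorem 4.11]{DHW}.

\begin{theorem}\label{thm:counter}
These two graphs have the same Jacobian matroid.
\end{theorem}

We must show that $\cm(G_1)$ is invariant under the transposition $\tau=(6\;7)$. We use two classical ideas: nonzero minors correspond to matchings when no terms cancel \cite{Edmonds}, and the sets in a matching problem can sometimes be enlarged without changing what can be matched \cite{BW}. Both steps are verified directly below.

Write $ab$ for the column $K_{ab}$. We view a set of columns as an undirected graph, in which a loop $aa$ adds two to the degree of $a$. Let $\Delta$ be a diagonal matrix of new indeterminates and put $P=\Delta A$. The nonzero entries $p_{av}$, $a\in F_v$, of $P$ are algebraically independent. For $a\in F_v$ define the row
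\[
r_{av}=p_{av}\big(e_a(Pe_v)^T+(Pe_v)e_a^T\big).
\]
Its support is $\{ab:b\in F_v\}$, and its entry at $ab$ is $p_{av}p_{bv}$, doubled if $a=b$. The map $Y\mapsto\Delta Y\Delta$ only rescales the columns of $J$. By Lemma \ref{lem:tangent}, $\cm(G_1)$ is therefore the column matroid of the matrix formed by the \emph{edge rows} $r_{av}$, $a\in\pa_1(v)$, and one more row $r_0=\sum_v r_{vv}$.

A \emph{matching} of a set $S$ of columns assigns to its pairs distinct rows $r_{av}$, $a\in F_v$, so that each pair lies in the support of its row. We write $S_v$ for the set of pairs whose row has second index $v$.

\begin{lemma}\label{lem:match}
If no part $S_v$ of a matching is a $4$-cycle, then the minor on the matched rows and columns is nonzero.
\end{lemma}
\begin{proof}
The minor is a signed sum over all matchings of $S$ to these rows. A matching with parts $S'_v$ contributes its sign times a positive multiple of $\prod_v\prod_{ab\in S'_v}p_{av}p_{bv}$. Suppose that this is the monomial of the given matching. We show that the two signs agree.

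For each $v$, the graphs $S_v$ and $S'_v$ have the same degrees. So the non-loop pairs in their symmetric difference form a graph with even degrees. These are shared pairs of $F_v$, and for $v\neq6$ the shared pairs form a forest. Hence for $v\neq6$ the graphs $S_v$ and $S'_v$ have the same non-loop pairs, and by their degrees the same loops. It follows that $S_6=S'_6$ as well.

The two matchings thus differ by a permutation of rows that preserves second indices. A pair $ab\in S_v$ can move only between $r_{av}$ and $r_{bv}$, so each nontrivial cycle of the permutation traces a cycle of the same length in some $S_v$. As $S_v$ has at most four pairs, has no parallel pairs and is not a $4$-cycle, this length is three. So the permutation is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\cn$ be the column matroid of the edge rows alone. No node has four parents. So by Lemma \ref{lem:match}, a set is independent in $\cn$ exactly when it can be matched to edge rows.

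\emph{Step 1: $\cn$ is invariant under $\tau$.} Enlarge three supports as follows.
\begin{center}
\begin{tabular}{llcll}
\toprule
row & support & added pair & first helper row & second helper row\\
\midrule
$r_{37}$ & 23, 33, 37 & 13 & $r_{31}$: 13, 33 & \\
$r_{27}$ & 22, 23, 27 & 12 & $r_{24}$: 12, 22, 24 & $r_{23}$: 22, 23, 24\\
$r_{16}$ & 11, 12, 13, 16 & 17 & $r_{15}$: 11, 15, 16, 17 & $r_{12}$: 11, 12, 15\\
\bottomrule
\end{tabular}
\end{center}
After this change, $\tau$ exchanges the supports of $r_{36}$ and $r_{37}$, of $r_{26}$ and $r_{27}$, and of $r_{65}$ and $r_{75}$. It fixes the supports of all other edge rows. So it suffices to see that no new set can be matched.

Suppose that a row in the first column is assigned its added pair. Move that pair to the first helper row. The pair it displaces, if any, either lies in the original support of the vacated row and moves there, or is $24$ or $15$ and moves to the second helper row. Any pair displaced from the second helper row lies in the original support of the vacated row and moves there. The three lines of the table involve disjoint sets of rows, so we obtain a matching for the original supports.

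\emph{Step 2: a circuit $C$ of $\cn$ that contains no zero column of $J$ is independent in $\cm(G_1)$.} The zero columns are $35,45,46,47$. Every other pair, except $17$ and $67$, is a loop $uu$ or comes from an edge $a\to u$, and so lies in the support of some $r_{uu}$. Since $\{17,67\}$ is independent in $\cn$, the circuit $C$ contains such a pair $f$. Choose $f$ among $11,12,13$ if possible, in which case $u\in\{1,2\}$. Match $C\setminus\{f\}$ to edge rows and $f$ to $r_{uu}$.

Only the part $S_u$ can have four pairs, and only if $u\in\{5,6\}$. In that case $C$ avoids $11,12,13$. The support of a row cannot meet a circuit in exactly one element, so the rows $r_{12}$ and $r_{16}$, with their original supports, show that $C$ also avoids $15$ and $16$. Then the node $1$, one of the four nodes of $F_u$, has degree at most one in $S_u$. So $S_u$ is not a $4$-cycle.

By Lemma \ref{lem:match} the minor of our matching is nonzero. It stays nonzero when $r_{uu}$ is replaced with $r_0=\sum_v r_{vv}$, because the terms with $v\neq u$ have lower degree in the variables $p_{au}$, $a\in F_u$. This proves Step 2.

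\emph{Step 3: conclusion.} Let $S$ contain no zero column, and consider the space of linear relations among its columns in the edge rows. If this space is zero, then $S$ is independent in $\cm(G_1)$. If it has dimension at least two, one more row cannot make $S$ independent. If it has dimension one, it is spanned by a relation supported on a circuit of $\cn$, and by Step 2 the row $r_0$ violates that relation. Thus a set is independent in $\cm(G_1)$ if and only if it avoids $\{35,45,46,47\}$ and has nullity at most one in $\cn$. By Step 1, this condition is invariant under $\tau$.
\end{proof}

\begin{remark}
The argument in \cite{DHW} selects columns $K_{il}$ with $l\in\nb_2(i)\setminus L$, and needs them to vanish in the rows $\lambda_{ij}$, $j\in\ch_1(i)\cap L$, of the Jacobian of $G_1$. Here this fails for $i=1$, $j=5$ and $l=7$. The node $7$ is a parent of $5$, but closure within $\nb_1(1)$ does not place it in $L$. By Theorem \ref{thm:ident} the two models are nevertheless distinguishable, so Jacobian matroids lose information even for non-complete graphs.
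\end{remark}

\end{document}
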